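\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{discussion}[thm]{Discussion}

\newcommand{\de}{\overset{d}{=}}
\newcommand{\f}{\varphi}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\vd}{\vdash_{d}}
\newcommand{\Df}{\mathsf{Df}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\ZF}{\mathit{ZF}}
\newcommand{\Ld}{\mathcal{L}d}
\newcommand{\Lo}{\mathcal{L}_\omega}
\newcommand{\Fmd}{\mathit{Fmd}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\cy}{\mathsf{c}}

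\begin{document}

\title{Formalizing set theory in a weak logic,\\ a short proof with three stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andr\'eka and N\'emeti that set
theory can be formalized in three-variable logic without equality or
substitutions, that is, in the equational theory of $\Df_3$, or in the
modal logic [S5,S5,S5]. One variable is made to hold three stacks.
Finitely many laws about pushing and popping suffice for all first-order
reasoning, and each of these laws follows in $\Df_3$ from one of its
instances. The proof uses G\"odel's completeness theorem, but no relation
algebras and no representation theorem. G\"odel's incompleteness property
for the logic and the non-atomicity of the finitely generated free
$\Df_3$'s follow.
\end{abstract}

\section{Introduction}\label{intro-sec}

How little logic is needed for doing set theory? Tarski's answer, announced
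in 1953 and worked out with Givant in \cite{TG}, was that equations between
binary relations are enough. Pairing functions let one variable do the work
of many, so that three variables suffice for stating the theorems of set
theory and, roughly, four for proving them.

The calculus has been weakened several times since. N\'emeti
\cite{NPrep,NDis} removed the fourth variable from the proofs, and so
arrived at the class $\CA_3$ of three-dimensional cylindric algebras. Gyenis
\cite{Gyenis} obtained parts of this result with substitutions in place of
equality. Finally, Andr\'eka and N\'emeti \cite{AN} (see also \cite{AN13})
removed the substitutions as well. What remains is the class $\Df_3$ of
Boolean algebras with three commuting quantifiers, and its logic $\Ld_3$.

The difficulty is that $\Ld_3$ is incomplete. Any finite number of true
sentences can be built into a translation as a hypothesis, but the schemes
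of first-order logic have to be derived. In \cite{AN} this is done in three
stages. First, a quasi-projective relation algebra is constructed from
formulas, and its axioms are verified by adapting the derivations in
\cite[pp.46--64]{NDis}. Second, Simon's theorems \cite{Simon} give a
representable $\CA_3$ inside this relation algebra. Third, a separate
translation reduces first-order logic to its three-variable fragment. We
know of no earlier proof by another route.

The present proof replaces these stages by two observations. The first is
that an operator built with $x$ and $y$ alone leaves $z$ free to stand for
an arbitrary point. Hence an equation between such operators holds in
general as soon as it holds for the single formula ``$x$ is $z$''. This
gives us, from finitely many axioms, the operators of pushing and popping on
three independent stacks. The second observation is that these operators
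suffice for first-order logic. We read a quantifier as a push, and the one
obstacle is that a push does not commute with a pop on the same stack. But a
quantifier can be moved to another stack, much as one renames a bound
variable, and there it does commute with that pop.

Several ingredients are borrowed. Pairing, and the simulation of
substitution by equality, are Tarski's. Keeping all data in one variable is
N\'emeti's idea. From \cite{AN} we take the recovery of $\in$ and $=$ from
one ternary relation, and the use of a finite axiom as a hypothesis of the
translation. Conjugate operators are from J\'onsson and Tarski \cite{JT},
quantifiers as adjoints from Lawvere \cite{Lawvere}, and the addressing of
variables by depth from de Bruijn \cite{dB}. Stacks as values of variables
occur in Hollenberg and Vermeulen \cite{HV}, and shift operations have long
been used in algebraizing first-order logic, see Craig \cite{Craig} and Sain
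and Gyuris \cite{SG}. Our contribution is the route through
Theorems~\ref{stack-t} and~\ref{sound-t}.

Section~\ref{fmd-sec} recalls the logic and states the theorems.
Sections~\ref{stack-sec} and~\ref{fol-sec} contain the two observations, and
section~\ref{set-sec} puts them together. Section~\ref{free-sec} derives the
applications to incompleteness and free algebras.

\section{The logical system and the theorems}\label{fmd-sec}

The set $\Fmd_3$ of formulas of $\Ld_3$ is generated from the single atomic
formula $P=P(x,y,z)$ by $\lor,\lnot,\exists x,\exists y,\exists z$. The
other connectives and $\forall$ are the usual abbreviations. The proof
system $\vd$ of \cite{AN} has Modus Ponens and Generalization as rules. Its
axioms, for $\f,\psi\in\Fmd_3$ and $v,w\in\{x,y,z\}$, are:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[((1))] the propositional tautologies,
\item[((2))] $\forall v(\f\to\psi)\to(\exists v\f\to\exists v\psi)$,
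\item[((3))] $\f\to\exists v\f$,
\item[((4))] $\exists v\exists v\f\to\exists v\f$,
\item[((5))] $\exists v(\f\lor\psi)\lr(\exists v\f\lor\exists v\psi)$,
\item[((6))] $\exists v\lnot\exists v\f\to\lnot\exists v\f$,
\item[((7))] $\exists v\exists w\f\to\exists w\exists v\f$.
\end{itemize}
This system is sound for the usual semantics.

A $\Df_3$ is a Boolean algebra with three commuting additive closure
operators $\cy_x,\cy_y,\cy_z$ such that the complement of a $v$-closed
element is $v$-closed. Here $a$ is \emph{$v$-closed} if $\cy_va=a$. We use
only the first facts about these algebras \cite[sec.1.2]{HMT}: the
$v$-closed elements form a Boolean subalgebra closed under every $\cy_w$,
we have $\cy_va=0$ iff $a=0$, and
\begin{equation}\label{df}
\cy_v(a\cdot b)=\cy_va\cdot b\qquad\text{if $b$ is $v$-closed.}
\end{equation}
The axioms above say that the Lindenbaum algebra of any
$\Sigma\subseteq\Fmd_3$, obtained by identifying $\f$ with $\psi$ when
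$\Sigma\vd\f\lr\psi$, is a $\Df_3$. A formula in which $v$ is not free is
$v$-closed in it. By (\ref{df}), the usual proof of the deduction theorem
works: for a sentence $\alpha$, if $\Sigma+\alpha\vd\f$ then
$\Sigma\vd\alpha\to\f$.

Let $\Lo$ be the first-order language of set theory, with infinitely many
variables, relation symbols $=,\in$ and connectives $\lor,\lnot,\exists$.
The two languages are linked by the sentence
\[
\Delta\de\forall xyz\,[P(x,y,z)\lr(x=y=z\ \lor\ x\in y)].
\]
The following is the main theorem of \cite{AN}.

\begin{thm}[Formalizability of set theory in $\Ld_3$]\label{zf-t}
Some recursive function $\Tr$ from $\Lo$ to $\Fmd_3$ satisfies, for every
sentence $\f$ of $\Lo$,
\begin{itemize}
\item[(i)] $\ZF\models\f$\quad iff\quad $\Tr(\ZF)\vd\Tr(\f)$,
\item[(ii)] $\ZF+\Delta\models\f\lr\Tr(\f)$.
\end{itemize}
\end{thm}

We prove it in a form that treats many theories at once. All we need from
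set theory is
\[
\pi\de\forall ab\,\exists c\,\forall d\,(d\in c\lr d=a\lor d=b)\ \land\
\forall a\,\lnot(a\in a).
\]

\begin{thm}[Uniform formalizability]\label{main-t}
There are a sentence $\Ax^*$ of $\Ld_3$ and a recursive function $\Tr$ from
$\Lo$ to the sentences of $\Ld_3$ such that, for all sentences $\f,\psi$ and
all sets $\Gamma$ of sentences of $\Lo$,
\begin{itemize}
\item[(i)] $\Gamma+\pi\models\f$\quad iff\quad $\Tr(\Gamma)\vd\Tr(\f)$,
\item[(ii)] $\pi+\Delta\models\Ax^*$\quad and\quad
$\pi+\Delta\models\f\lr\Tr(\f)$,
\item[(iii)] $\vd\Tr(\f\land\psi)\lr(\Tr(\f)\land\Tr(\psi))$,\\
$\vd\Tr(\f\to\psi)\to(\Tr(\f)\to\Tr(\psi))$,\\
$\vd\Ax^*\to(\Tr(\lnot\f)\to\lnot\Tr(\f))$.
\end{itemize}
\end{thm}

Since $\ZF\models\pi$, Theorem~\ref{zf-t} is the case $\Gamma=\ZF$.
Theorem~\ref{main-t} is proved in section~\ref{set-sec}. In
section~\ref{free-sec} we deduce from it the next theorem, also due to
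Andr\'eka and N\'emeti.

\begin{thm}[Incompleteness]\label{incomp-t}
There is a satisfiable sentence $\psi$ of $\Ld_3$ such that no recursive set
separates the sentences provable from $\psi$ from those refutable from
$\psi$. In particular, $\psi$ has no consistent complete recursive
extension.
\end{thm}

\begin{discussion}
The uniformity in Theorem~\ref{main-t} matters. As $\ZF$ has infinitely many
axioms, one could meet the letter of Theorem~\ref{zf-t}(i) by padding the
translation of the $n$-th axiom with that of the $n$-th theorem. Neither the
translation of \cite{AN} nor ours does this: $\Gamma$ may be finite or
empty, and (iii) lists the preservation properties obtained in
\cite[sec.5]{AN}. We use axiom ((6)) through (\ref{df}), so the question in
\cite{AN} whether this axiom can be dropped is not answered here.\qed
\end{discussion}

\section{Finding stack algebras in $\Df_3$}\label{stack-sec}

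Picture a \emph{state} as three bottomless stacks of sets, numbered $0,1,2$,
with top entries $t_0,t_1,t_2$. For a property $b$ of states, let $\T_ib$
say that $b$ holds after popping stack $i$, and let $\E_ib$ say that $b$
holds after some push on stack $i$. Let $\e$ say $t_0=t_1$. For $i<2$, let
$\h_i^=$ say $t_2=t_i$ and let $\h_i^\in$ say $t_2\in t_i$. The next
definition collects what we need from this picture.

Throughout, $R$ ranges over the symbols $=,\in$ when used as a superscript.
Pairs are written $\lambda=(\lambda^=,\lambda^\in)$, and operations act on
them coordinatewise; thus
$b\cdot\lambda=(b\cdot\lambda^=,\,b\cdot\lambda^\in)$.

\begin{defn}[stack algebra]\label{stack-d}
A \emph{stack algebra} is a Boolean algebra $B$ with maps
$\T_i,\E_i:B\to B$ for $i<3$, an element $\e$, and pairs
$\h_0,\h_1\in B^2$, such that
\begin{itemize}
\item[(S1)] $\T_i$ is a Boolean endomorphism, and $\E_ia\le b$ iff
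$a\le\T_ib$;
\item[(S2)] if $i\ne j$, each of $\T_i,\E_i$ commutes with each of
$\T_j,\E_j$;
\item[(S3)] $\E_0\e=1$,\ \ $\E_1\e=1$,\ \ $\T_2\e=\e$,\ \
$\T_0\h_1=\h_1$,\ \ $\T_1\h_0=\h_0$,\ \ $\e\cdot\h_0=\e\cdot\h_1$.\qed
\end{itemize}
\end{defn}

We now imitate this in $\Ld_3$. The construction has as parameters the
formulas listed below. They will be fixed in section~\ref{set-sec}; until
then only their free variables matter.
\begin{center}
\begin{tabular}{lll}
formula & free variables among & intended meaning\\ \hline
$\delta_{xz}$ & $x,z$ & $x$ and $z$ code the same state\\
$\delta_{yz}$ & $y,z$ & $y$ and $z$ code the same state\\
$\pop_i$\ \ $(i<3)$ & $x,y$ & $y$ is $x$ with stack $i$ popped\\
$\e,\ \h_0^R,\ \h_1^R$ & $x$ & as above, for the state $x$
\end{tabular}
\end{center}

\begin{defn}[simulating pop and push]\label{op-d}
For $\alpha,\beta,\f\in\Fmd_3$ let
\[
\langle\alpha,\beta\rangle\f\de\exists y(\alpha\land\exists x(\beta\land\f)).
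\]
Let $\delta_{xy}\de\exists z(\delta_{xz}\land\delta_{yz})$ and
$\True\de\e\lor\lnot\e$, and define the operators
\[
\I\de\langle\delta_{xy},\delta_{xy}\rangle,\qquad
\T_i\de\langle\pop_i,\delta_{xy}\rangle,\qquad
\E_i\de\langle\delta_{xy},\pop_i\rangle .
\]
A \emph{word} is a composite of these operators, possibly the empty
composite $\mathrm{id}$.\qed
\end{defn}

\begin{defn}[stack axiom $\Ax$]\label{ax-d}
The \emph{laws} are the following equations between words, where
$i,j<3$ and $i\ne j$:
\begin{gather*}
\I\T_i=\T_i,\qquad \I\E_i=\E_i,\qquad \E_i\T_i=\mathrm{id},\\
UV=VU\quad\text{for } U\in\{\T_i,\E_i\},\ V\in\{\T_j,\E_j\}.
\end{gather*}
$\Ax$ is the conjunction of the following finitely many formulas:
\begin{itemize}
\item[(A1)] $W\delta_{xz}\lr W'\delta_{xz}$, for each law $W=W'$;
\item[(A2)] $\exists y\,\delta_{xy}$, and $\T_i\True$ for $i<3$;
\item[(A3)] $\I\gamma\lr\gamma$, for each of the five formulas $\gamma$
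among $\e,\h_0^R,\h_1^R$;
\item[(A4)] the equations (S3), with $\lr,\land,\True$ in place of
$=,\cdot,1$.\qed
\end{itemize}
\end{defn}

\begin{thm}\label{stack-t}
Let $A$ be the Lindenbaum algebra of a set $\Sigma$ with $\Sigma\vd\Ax$.
Then
\[
B\de\{b\in A:\ \cy_zb=b=\I b\}
\]
is a Boolean subalgebra of $A$, and it is a stack algebra with the operators
$\T_i,\E_i$ and the classes of $\e,\h_0,\h_1$.
\end{thm}

\begin{proof}
We write formulas for their classes. The operators $\I,\T_i,\E_i$ are
additive, their values are $y$-closed, and they take $z$-closed elements to
$z$-closed ones. In particular, the elements of $B$ are $y$-closed.

\emph{Step 1: the laws hold on $B$.} Let $b\in B$. The element
$b'\de\cy_x(\delta_{xy}\cdot b)$ is $x$- and $z$-closed, so
$\hat b\de\cy_y(\delta_{yz}\cdot b')$ is $x$- and $y$-closed. (Think of
$\hat b$ as ``$b$ holds at $z$''.) By the definition of $\delta_{xy}$ and by
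(\ref{df}),
\[
b=\I b=\cy_y(\delta_{xy}\cdot b')
=\cy_z\cy_y(\delta_{xz}\cdot\delta_{yz}\cdot b')
=\cy_z(\delta_{xz}\cdot\hat b).
\]
Again by (\ref{df}), the map $a\mapsto\cy_z(a\cdot\hat b)$ on $A$ commutes
with $\cy_x$, with $\cy_y$, and with multiplication by any $z$-closed
element. Every word $W$ is a composite of maps of these three kinds.
Therefore
\[
Wb=\cy_z(W\delta_{xz}\cdot\hat b).
\]
Now (A1) gives $Wb=W'b$ for each law $W=W'$. Thus $B$ is closed under $\T_i$
and $\E_i$, and (S2) holds.

\emph{Step 2: $B$ is a Boolean subalgebra.} For $y$-closed $a,b$ we have
\begin{equation}\label{conj}
a\cdot\langle\alpha,\beta\rangle b=0\quad\text{iff}\quad
b\cdot\langle\beta,\alpha\rangle a=0 .
\end{equation}
Indeed, by (\ref{df}) the left side is equivalent to
$a\cdot\alpha\cdot\cy_x(\beta\cdot b)=0$, hence to
$\cy_x(\alpha\cdot a)\cdot\cy_x(\beta\cdot b)=0$, and this condition is
symmetric. Also, for $y$-closed $a$, (A2) gives
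$a=\cy_y(\delta_{xy}\cdot a)\le\I a$. If $b\in B$, then $-b\cdot\I b=0$, so
$b\cdot\I(-b)=0$ by (\ref{conj}), so $\I(-b)=-b$. Thus $B$ is closed under
complement. Clearly it contains $0$ and is closed under $+$.

\emph{Step 3: (S1) and (S3).} Let $a,b\in B$. By Step 1 we have
$-b\cdot\E_i\T_ib=0$, so $\T_ib\cdot\T_i(-b)=0$ by (\ref{conj}). By (A2),
$\T_ib+\T_i(-b)=\T_i1=1$. Hence $\T_i$ is a Boolean endomorphism of $B$. By
(\ref{conj}) once more, $\E_ia\le b$ iff $a\cdot\T_i(-b)=0$ iff
$a\le\T_ib$. Finally, $\e,\h_0^R,\h_1^R\in B$ by (A3), and (S3) holds by
(A4).
\end{proof}

\section{Finding first-order logic in stack algebras}\label{fol-sec}

Let $B$ be any stack algebra. By (S1), $\E_i$ is monotone and
\begin{equation}\label{frob}
\E_ia\cdot b=\E_i(a\cdot\T_ib),
\end{equation}
because each side is below an element $c$ exactly when $a\le\T_i(-b+c)$. In
particular,
\begin{equation}\label{copy}
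b=\E_i(a\cdot\T_ib)\qquad\text{whenever }\E_ia=1 .
\end{equation}

The variables of $\Lo$ will take values in $B^2$. The idea is that a set
$u$ is named by the pair of properties ``$t_2=u$'' and ``$t_2\in u$''. So
$\h_i$ names the top entry of stack $i$, and $\T_i^k\h_i$ names the entry at
depth $k$. Stack $2$ serves only for comparing two named sets.

\begin{defn}[value of a formula]\label{val-d}
A \emph{valuation} is a map $\rho$ from the variables of $\Lo$ to $B^2$.
Operations act on valuations pointwise, and $\rho,v\mapsto\lambda$ denotes
$\rho$ with its value at $v$ changed to $\lambda$. Define $\f[\rho]\in B$ by
\begin{align*}
(v\,R\,w)[\rho]&\de\E_2\big(\rho(v)^=\cdot\rho(w)^R\big)
\qquad\text{for $R$ one of $=,\in$},\\
(\lnot\f)[\rho]&\de-\f[\rho],\\
(\f\lor\psi)[\rho]&\de\f[\rho]+\psi[\rho],\\
(\exists v\f)[\rho]&\de\E_0\,\f[\T_0\rho,v\mapsto\h_0].
\end{align*}
In the last line $\T_0$ is applied first, and then the value at $v$ is
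changed.\qed
\end{defn}

The last clause pushes a witness on stack $0$ and calls it $v$; the old
names are read after popping it off again. Two facts are immediate by
induction on $\f$. First, $\f[\rho]$ depends only on the values of $\rho$ at
the free variables of $\f$. So for a sentence we may write $\|\f\|$ for
$\f[\rho]$. Second, if $w$ is free for $v$ in $\f$, and $\f(w/v)$ is the
result of the substitution, then
$\f(w/v)[\rho]=\f[\rho,v\mapsto\rho(w)]$.

The point of the next lemma is (iii): a quantifier may use either of the
stacks $0$ and $1$.

\begin{lem}\label{move-l}
For all formulas $\f$, valuations $\rho,\rho'$, variables $v$, and $i<2$:
\begin{itemize}
\item[(i)] if $\T_2b=b$ and $b\cdot\rho=b\cdot\rho'$, then
$b\cdot\f[\rho]=b\cdot\f[\rho']$;
\item[(ii)] $\T_i(\f[\rho])=\f[\T_i\rho]$;
\item[(iii)] $(\exists v\f)[\rho]=\E_i\,\f[\T_i\rho,v\mapsto\h_i]$.
\end{itemize}
\end{lem}

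\begin{proof}
\underline{Proof of (i):} We use induction on $\f$, for all $b,\rho,\rho'$.
The Boolean steps are trivial. By (\ref{frob}),
\begin{align*}
b\cdot(v\,R\,w)[\rho]&=\E_2\big(b\cdot\rho(v)^=\cdot\rho(w)^R\big),\\
b\cdot(\exists v\f)[\rho]&=\E_0\big(\T_0b\cdot\f[\T_0\rho,v\mapsto\h_0]\big).
\end{align*}
The first line settles the atomic case. In the second, the induction
hypothesis applies to $\T_0b$, since $\T_2\T_0b=\T_0b$ and
$\T_0b\cdot\T_0\rho=\T_0b\cdot\T_0\rho'$.

\smallskip\noindent
\underline{Proof of (ii) and (iii):} Let $j=1-i$. We first show that if (ii)
holds for $\f$, for both indices and all valuations, then so does (iii). By
(\ref{copy}), (ii) and (S3),
\begin{align*}
\E_i\,\f[\T_i\rho,v\mapsto\h_i]
&=\E_i\E_j\big(\e\cdot\T_j(\f[\T_i\rho,v\mapsto\h_i])\big)\\
&=\E_i\E_j\big(\e\cdot\f[\T_j\T_i\rho,v\mapsto\h_i]\big).
\end{align*}
The last expression is the same for $i=0$ and $i=1$: the operators commute
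by (S2), and (i) with $b=\e$ lets us replace $\h_0$ by $\h_1$ as the value
of $v$. For $i=0$ the first expression is $(\exists v\f)[\rho]$, so (iii)
follows.

Now we prove (ii) by induction on $\f$. The atomic and Boolean steps hold
because $\T_i$ is a Boolean endomorphism commuting with $\E_2$. For the
quantifier step we have (ii), and hence (iii), for $\f$. We put the
quantifier on the other stack and get
\begin{align*}
\T_i\big((\exists v\f)[\rho]\big)
&=\T_i\E_j\,\f[\T_j\rho,v\mapsto\h_j]\\
&=\E_j\,\f[\T_j\T_i\rho,v\mapsto\h_j]=(\exists v\f)[\T_i\rho].\qedhere
\end{align*}
\end{proof}

Let $\Eq$ be the sentence of $\Lo$ saying that $=$ is an equivalence
relation and that $\in$ respects it in both arguments. We use G\"odel's
completeness theorem in the following standard form (\cite{Godel}; cf.\
\cite[secs.\ 2.6, 4.2]{Sh}). If $\Gamma$ is a set of sentences and
$\Gamma\models\f$, then $\f$ is derivable from $\Gamma+\Eq$ by means of
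propositional tautologies, Modus Ponens, and
\begin{itemize}
\item[(Q1)] the axioms $\psi(w/v)\to\exists v\psi$, where $w$ is free for
$v$ in $\psi$;
\item[(Q2)] the rule: from $\psi\to\chi$ infer $\exists v\psi\to\chi$, where
$v$ is not free in $\chi$.
\end{itemize}

\begin{thm}\label{sound-t}
Let $\Gamma\cup\{\f\}$ be a set of sentences of $\Lo$ with
$\Gamma\models\f$. In any stack algebra, if $\|\gamma\|=1$ for all
$\gamma\in\Gamma+\Eq$, then $\|\f\|=1$.
\end{thm}

\begin{proof}
We keep the free variables on stack $1$. Call a valuation \emph{proper} if
all its values have the form $\T_1^k\h_1$ with $k\ge0$. Call a formula
\emph{good} if its value is $1$ under all proper valuations. Tautologies and
the members of $\Gamma+\Eq$ are good, and Modus Ponens preserves goodness.
It remains to check (Q1) and (Q2). Let $\rho$ be proper.

For (Q1), let $\lambda=\rho(w)=\T_1^k\h_1$ and put $a\de\T_1^k\e$. Applying
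$\T_1^k$ to equations in (S3), and using (S2), we get
\[
\E_0a=1,\qquad\T_2a=a,\qquad\T_0\lambda=\lambda,\qquad
a\cdot\h_0=a\cdot\lambda .
\]
Hence
\begin{align*}
\psi(w/v)[\rho]&=\psi[\rho,v\mapsto\lambda]\\
&=\E_0\big(a\cdot\psi[\T_0\rho,v\mapsto\lambda]\big)
&&\text{by (\ref{copy}) and Lemma~\ref{move-l}(ii)}\\
&=\E_0\big(a\cdot\psi[\T_0\rho,v\mapsto\h_0]\big)
&&\text{by Lemma~\ref{move-l}(i)}\\
&\le(\exists v\psi)[\rho].
\end{align*}

For (Q2), assume that $\psi\to\chi$ is good and $v$ is not free in $\chi$.
The valuation $\rho'=(\T_1\rho,v\mapsto\h_1)$ is proper, so by
Lemma~\ref{move-l}(ii),
\[
\psi[\rho']\le\chi[\rho']=\chi[\T_1\rho]=\T_1(\chi[\rho]).
\]
Lemma~\ref{move-l}(iii) and (S1) now give
$(\exists v\psi)[\rho]=\E_1\,\psi[\rho']\le\chi[\rho]$.
\end{proof}

\section{Translating set theory into $\Ld_3$}\label{set-sec}

It remains to choose the parameters so that $\Ax$ is true. This is a
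question of meaning only, and needs no formal derivations.

Call a model $M$ of $\pi+\Delta$ \emph{standard}. Call a binary relation,
given in every standard model, \emph{expressible} if one formula of $\Fmd_3$
with free variables among $x,y$ defines it in all of them. Functions are
identified with their graphs, and $a\,(S;S')\,b$ means that $a\,S\,c$ and
$c\,S'\,b$ for some $c$. The next lemma combines a device of \cite{AN} with
familiar facts from \cite{TG}; we include the proof.

\begin{lem}\label{expr-l}
\begin{itemize}
\item[(i)] The relations $=$ and $\in$ are expressible. An expressible
relation can be defined with any ordered pair of distinct variables in place
of $x,y$. The expressible relations are closed under the Boolean operations,
converse and composition.
\item[(ii)] There are expressible functions $p,q:M\to M$ such that for all
$a,b\in M$ some $c\in M$ has $p(c)=a$ and $q(c)=b$.
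\end{itemize}
\end{lem}

\begin{proof}
\underline{Proof of (i):} By $\pi$, a standard model has at least two
elements, so $\forall zP$ says $x\in y$. Since $\in$ is irreflexive,
$P\land\lnot\forall zP$ says $x=y=z$. Let $\{u,v,w\}=\{x,y,z\}$. Prefixing
$\exists w$ to the last formula gives a formula $u\doteq v$ that says $u=v$.
If $\alpha$ says $u\,S\,v$, then $\exists u(u\doteq w\land\alpha)$ says
$w\,S\,v$, and $\exists v(v\doteq w\land\alpha)$ says $u\,S\,w$. Such moves
lead through all six pairs $(x,y)$, $(z,y)$, $(z,x)$, $(y,x)$, $(y,z)$,
$(x,z)$. The closure properties follow, with $S;S'$ defined by
$\exists z(x\,S\,z\land z\,S'\,y)$.

\smallskip\noindent
\underline{Proof of (ii):} Put $S^\circ\de S\setminus(S;{\ne})$. Thus
$a\,S^\circ\,b$ iff $b$ is the only element with $a\,S\,b$. For a function
$f:M\to M$, the relation
$S|f\de S^\circ\cup(f\setminus(S^\circ;M^2))$ is again a function on $M$.
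It agrees with $S^\circ$ where that is defined, and with $f$ elsewhere. Let
\[
p\de({\ni};{\ni}^\circ)\,|\,\mathrm{Id},\qquad
q\de(({\ni};{\ni})\setminus p)\,|\,p .
\]
These are expressible by (i). Given $a,b$, use $\pi$ to choose
$c=\{\{a\},\{a,b\}\}$; it need not be unique. The only element having a
singleton in $c$ is $a$, so $p(c)=a$. The members of members of $c$ are $a$
and $b$, so $q(c)=b$, whether or not $a=b$.
\end{proof}

We regard each $c\in M$ as a stack with top entry $p(c)$ and remainder
$q(c)$. Each $c$ also codes a state $s(c)=(s_0(c),s_1(c),s_2(c))\in M^3$,
where
\[
s_0(c)\de p(c),\qquad s_1(c)\de p(q(c)),\qquad s_2(c)\de q(q(c)).
\]
By Lemma~\ref{expr-l}(ii), any element can be pushed on any stack, and
$s:M\to M^3$ is onto.

\begin{defn}[fixing the parameters]\label{par-d}
Fix formulas of $\Fmd_3$, with free variables as in
section~\ref{stack-sec}, that say the following in all standard models:
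\begin{align*}
\delta_{xz}&:\quad s(x)=s(z),\\
\delta_{yz}&:\quad s(y)=s(z),\\
\pop_i&:\quad q(s_i(x))=s_i(y),\ \text{ and } s_j(x)=s_j(y)
\text{ for } j\ne i,\\
\e&:\quad p(s_0(x))=p(s_1(x)),\\
\h_i^R&:\quad p(s_2(x))\;R\;p(s_i(x)).
\end{align*}
They exist by Lemma~\ref{expr-l}, since $f(x)\,R\,g(y)$ is the relation
$f;R;g^{-1}$, and since $x\,S\,x$ is defined by
$\exists y(x\doteq y\land x\,S\,y)$.\qed
\end{defn}

\begin{defn}[translation mapping $\Tr$]\label{tr-d}
Read the clauses of Definition~\ref{val-d} in $\Fmd_3$, with pairs of
formulas as values and with $\land,\lor,\lnot$ for $\cdot,+,-$. For a
sentence $\f$ of $\Lo$, let $\f^\sharp$ be the formula $\f[\rho]$ so
obtained, where $\rho$ has the constant value $\h_1$. Put
\[
\Ax^*\de\forall xyz(\Ax\land\pi^\sharp\land\Eq^\sharp),\qquad
\Tr(\f)\de\Ax^*\to\forall x\,\f^\sharp .
\]
A formula with free variables is first replaced by its universal
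closure.\qed
\end{defn}

Clearly $\Tr$ is recursive. Its values are sentences, since only $x$ can be
free in $\f^\sharp$.

\begin{proof}[Proof of Theorem~\ref{main-t}]
\underline{Proof of (ii):} Work in a standard model $M$ and fix the value of
$z$. Suppose that $y$ is not free in $\gamma\in\Fmd_3$ and that the truth of
$\gamma$ depends only on $s(x)$. Then we may regard $\gamma$ as a property
of states $s=(s_0,s_1,s_2)\in M^3$. The formulas
$\delta_{xz},\e,\h_i^R$ are of this kind. By Definitions~\ref{op-d}
and~\ref{par-d}, $\delta_{xy}$ says $s(x)=s(y)$, and with $\gamma$ also
$\I\gamma,\T_i\gamma,\E_i\gamma$ are properties of states:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[] $\I\gamma$ holds at $s$ iff $\gamma$ does;
\item[] $\T_i\gamma$ holds at $s$ iff $\gamma$ holds after replacing $s_i$
by $q(s_i)$;
\item[] $\E_i\gamma$ holds at $s$ iff $\gamma$ holds after replacing $s_i$
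by some $c$ with $q(c)=s_i$.
\end{itemize}
In the last line $p(c)$ can be any element of $M$. Now $\Ax$ is seen to be
true: $\I$ changes nothing, a pop undoes a push, operations on different
stacks commute, a pop is always possible and leaves the other two top
entries alone, a suitable push on stack $0$ or on stack $1$ makes $\e$ true,
and $\h_0^R,\h_1^R$ agree where $\e$ holds.

Say that a pair $\lambda$ of properties of states \emph{names} a function
$f:M^2\to M$ if, for both symbols $R$, $\lambda^R$ holds at $s$ exactly when
$p(s_2)\,R\,f(s_0,s_1)$. Then $\h_i$ names $p(s_i)$, and if $\lambda$ names
$f$ then $\T_0\lambda$ names $f(q(s_0),s_1)$. We claim that if $\rho(v)$
names $f_v$ for every variable $v$, then
\begin{equation}\label{sem}
\f[\rho]\text{ holds at }s\quad\text{iff}\quad
M\models\f\text{ under the assignment }v\mapsto f_v(s_0,s_1).
\end{equation}
We use induction on $\f$. The formula $(v\,R\,w)[\rho]$ says that some $a$
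satisfies $a=f_v(s_0,s_1)$ and $a\,R\,f_w(s_0,s_1)$, as required. The
Boolean steps are trivial. The formula $(\exists v\f)[\rho]$ holds at $s$
iff $\f[\T_0\rho,v\mapsto\h_0]$ holds at $(c,s_1,s_2)$ for some $c$ with
$q(c)=s_0$. By the induction hypothesis, the latter means that $\f$ is true
with $p(c)$ assigned to $v$ and $f_w(s_0,s_1)$ to every other variable $w$.
As $p(c)$ is arbitrary, (\ref{sem}) follows.

So for a sentence $\f$, the formula $\f^\sharp$ holds everywhere if
$M\models\f$, and nowhere otherwise. Hence $M\models\Ax^*$, and
$M\models\f\lr\Tr(\f)$.

\smallskip\noindent
\underline{Proof of (iii):} The map $\f\mapsto\f^\sharp$ commutes with the
Boolean connectives. So (iii) follows by propositional logic from
$\forall x(\alpha\land\beta)\lr(\forall x\alpha\land\forall x\beta)$,
$\forall x(\alpha\to\beta)\to(\forall x\alpha\to\forall x\beta)$ and
$\forall x\lnot\alpha\to\lnot\forall x\alpha$. These hold in every $\Df_3$
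and are therefore provable.

\smallskip\noindent
\underline{Proof of (i):} Assume $\Gamma+\pi\models\f$. Let $B$ be the stack
algebra that Theorem~\ref{stack-t} gives for $\Sigma=\Tr(\Gamma)+\Ax^*$. For
any sentence $\gamma$, its value $\|\gamma\|$ in $B$ is the class of
$\gamma^\sharp$. So $\|\gamma\|=1$ for all $\gamma\in\Gamma+\pi+\Eq$, by the
choice of $\Sigma$. By Theorem~\ref{sound-t} we have $\|\f\|=1$, that is,
$\Sigma\vd\f^\sharp$. Generalization and the deduction theorem yield
$\Tr(\Gamma)\vd\Tr(\f)$.

Conversely, assume $\Tr(\Gamma)\vd\Tr(\f)$. Take a model of $\Gamma+\pi$ and
expand it with the relation $P$ that $\Delta$ defines. The expansion
satisfies $\Tr(\Gamma)$ by (ii), hence $\Tr(\f)$ by the soundness of $\vd$,
hence $\f$ by (ii).
\end{proof}

This completes the proof of Theorem~\ref{zf-t} as well.

\section{Incompleteness and free algebras}\label{free-sec}

The applications are derived as in \cite[sec.6]{AN}. We need the classical
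fact that no recursive set separates the theorems of Robinson's arithmetic
$\mathsf Q$ from the sentences refutable in $\mathsf Q$, see \cite{Smu}. Let
$\theta$ be a sentence of $\Lo$ saying that the usual definitions of the
finite ordinals and their arithmetic yield a model of $\mathsf Q$. Then no
recursive set separates $\{\f:\theta\models\f\}$ from
$\{\f:\theta\models\lnot\f\}$, and the hereditarily finite sets satisfy
$\theta\land\pi$. Put
\[
\psi\de\Ax^*\land\Tr(\theta).
\]
By Theorem~\ref{main-t}(ii), $\psi$ has a model. If $\theta\models\f$, then
$\vd\Tr(\theta\to\f)$ by Theorem~\ref{main-t}(i) with $\Gamma$ empty. So
Theorem~\ref{main-t}(iii) gives, for all sentences $\f$ of $\Lo$,
\begin{equation}\label{sep}
\begin{aligned}
\theta\models\f\quad&\text{implies}\quad\vd\psi\to\Tr(\f),\\
\theta\models\lnot\f\quad&\text{implies}\quad\vd\psi\to\lnot\Tr(\f).
\end{aligned}
\end{equation}

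\begin{proof}[Proof of Theorem~\ref{incomp-t}]
By (\ref{sep}), the preimage under $\Tr$ of a recursive separating set for
$\psi$ would be one for $\theta$. So there is none for $\psi$. The sentences
provable in a consistent complete recursive extension of $\psi$ would form
such a set.
\end{proof}

\begin{thm}[Andr\'eka and N\'emeti]\label{free-t}
For $1\le k<\omega$, the free $\Df_3$ on $k$ generators is not atomic.
\end{thm}

\begin{proof}
Read formulas as terms in the first generator. Then $\psi\ne0$, because
$\psi$ has a model. Suppose that $a\le\psi$ is an atom, and let $S$ be the
set of sentences $\f$ of $\Lo$ with $a\le\Tr(\f)$. As $a$ is an atom,
$\f\notin S$ iff $a\le-\Tr(\f)$. The equational theory of $\Df_3$ is
recursively enumerable, so both $S$ and its complement are, and $S$ is
recursive. By (\ref{sep}), $S$ is a separating set for $\theta$, a
contradiction.
\end{proof}

\end{document}
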